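\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathrm N}
\newcommand{\TT}{\mathrm T}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}

\title{Sweeping process in Banach spaces: existence under directional prox-regularity and the role of the Hilbertian structure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sweeping process associated to a fixed ball-compact, directionally prox-regular set has a solution in every uniformly convex and uniformly smooth Banach space. Neither geometric assumption can be deleted. The previous result, due to Bernicot and Venel, relies on a weak compactness property which we show to hold only in Hilbert spaces. We then answer their two open questions in the negative. In dimension at least four, uniqueness for compact convex sets and Lipschitz perturbations characterizes Hilbert spaces. In $\ell^p$, $1<p<\infty$, $p\ne2$, a bounded closed convex set and a constant perturbation may admit no solution. Finally, among smooth strictly convex spaces of dimension at least three, existence for Lipschitz moving compact convex sets also characterizes Hilbert spaces.
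\end{abstract}

\mb {\bf Key-words:} Sweeping process - Directional prox-regularity - Metric projection - Inner product spaces.

\mb {\bf MSC:} 34A60, 49J52, 46C15.

\tableofcontents

\section{Introduction}

Let $\B$ be a real Banach space, $I=[0,T]$ a time interval, $C\subset\B$ a closed set and $f:\B\to\B$ a continuous map. Our purpose is to determine what is needed from the norm of $\B$ in order to solve
\begin{equation}\label{P}
\left\{\begin{array}{l}
\dot u(t)+\NN(C,u(t))\ni f(u(t))\quad\text{a.e. }t\in I\\
u(t)\in C\\
u(0)=u_0 .
\end{array}\right.
\end{equation}
Here $\NN(C,x)\subset \B$ is the proximal normal cone, defined through nearest points. The point $u(t)$ follows the field $f$, and whenever it tries to leave $C$ it is brought back along a shortest segment. We also consider the unperturbed problem for a moving set,
\begin{equation}\label{M}
\dot u(t)+\NN(C(t),u(t))\ni0,\qquad u(t)\in C(t),\qquad u(0)=u_0 .
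\end{equation}

\bigskip\noindent Let us recall what is known. In a Hilbert space, J.J.~Moreau \cite{Mo} solved (\ref{M}) for convex sets with his \emph{catching-up} algorithm. Perturbations and uniformly prox-regular sets were treated afterwards, see for instance J.F.~Edmond and L.~Thibault \cite{ET}. In that framework a Lipschitz perturbation gives existence and uniqueness, and no compactness is required.

\bigskip\noindent Several extensions to Banach spaces have been proposed. H.~Benabdellah \cite{Be} works with the Clarke normal cone. M.~Bounkhel and his coauthors \cite{BC,BBB} study an inclusion in the dual space, in which $\dot u$ is replaced by the derivative of the image of $u$ under the duality map; this is a different evolution. When $C$ is convex and the norm is smooth, (\ref{P}) is a doubly nonlinear equation. For the existence theory of such equations we refer to \cite{CV,MRS,BEM,PRS}. It involves the whole subdifferential of the energy, whereas our assumption on $C$ only concerns some of the normals.

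\bigskip\noindent The closest work is that of F.~Bernicot and J.~Venel \cite{BV}, who introduced $(r,f)$-prox-regular sets (Definition \ref{df:prox}). Their Theorem 1.1 solves (\ref{P}) for a ball-compact $(r,f)$-prox-regular set in a separable, reflexive, uniformly smooth space, under an additional assumption called ``$I$-smooth weak compactness''. Their Theorem 6.11 treats moving sets in the same spaces; a second order problem is studied in \cite{AA}. In Hilbert spaces and for Lipschitz $f$, they also obtain uniqueness and remove ball-compactness. They ask whether these two improvements are possible without a Hilbertian structure. To our knowledge, both questions have remained open.

\bigskip\noindent We now describe our results. A \emph{Hilbert space} always means a space whose given norm comes from an inner product. We first observe (Proposition \ref{prop:iswc}) that every $I$-smoothly weakly compact space is a Hilbert space. So the following theorem contains \cite[Theorem 1.1]{BV}, and extends it to $L^p$ and $W^{k,p}$ for all $1<p<\infty$.

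\begin{thm}\label{A}
Let $\B$ be a uniformly smooth Banach space which is strictly convex and has the Kadec--Klee property (for example, a uniformly smooth and uniformly convex space). Let $f:\B\to\B$ be continuous with at most linear growth, and let $C$ be a ball-compact $(r,f)$-prox-regular set. Then for all $u_0\in C$, Problem (\ref{P}) has a Lipschitz solution on $I$.
\end{thm}

\mb Neither the smoothness assumption nor the convexity assumption can be deleted.

\begin{thm}\label{S}
There exist a constant map $f$, a ball-compact $(1,f)$-prox-regular set $C$ and $u_0\in C$ such that (\ref{P}) has no solution on any interval $[0,T]$,
\begin{itemize}
\item[a)] in some uniformly convex space of dimension $4$;
\item[b)] in some separable uniformly smooth space.
\end{itemize}
\end{thm}

\mb The next two theorems answer the questions of \cite{BV}. They only involve convex sets, which in reflexive strictly convex spaces are $(r,f)$-prox-regular for all $r$ and $f$.

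\begin{thm}\label{U}
Let $\B$ be a Banach space of dimension at least $4$. Problem (\ref{P}) has at most one solution for every compact convex set $C$, every bounded Lipschitz map $f$ and every $u_0\in C$ if and only if $\B$ is a Hilbert space.
\end{thm}

\begin{thm}\label{K}
Let $1<p<\infty$, $p\neq2$, and let $\B$ contain an isometric copy of $\ell^p$ (for example $\B=\ell^p$ or $L^p(0,1)$). There exist a bounded closed convex set $C$, a constant map $f$ and $u_0\in C$ such that (\ref{P}) has no solution on any interval $[0,T]$.
\end{thm}

\mb Lastly, Theorem \ref{A} has no counterpart for moving sets, even in finite dimension.

\begin{thm}\label{V}
Let $\B$ be a smooth and strictly convex Banach space of dimension at least $3$. Problem (\ref{M}) has a solution for every Hausdorff-Lipschitz map $C(\cdot)$ with nonempty compact convex values and every $u_0\in C(0)$ if and only if $\B$ is a Hilbert space.
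\end{thm}

\mb Theorem \ref{A} uses the discretization of \cite{Mo,BV}. What changes is the passage to the limit: we prove that the discrete velocities converge strongly. Theorems \ref{U}, \ref{K} and \ref{V} rest on Kakutani's characterization of Euclidean spaces \cite{Ka}. It is well known that contraction properties are lost outside Hilbert spaces, see R.R.~Phelps \cite{Ph} for projections and S.~Ohta and K.-T.~Sturm \cite{OS} for gradient flows. Here this loss is accumulated over infinitely many time scales. Theorem \ref{K} is in the spirit of the counterexamples to Peano's theorem \cite{Go}, but the field is constant and the obstruction comes from the constraint alone.

\section{Preliminaries}

For a closed set $C\subset\B$, we write $P_C(y)$ for the set of nearest points to $y$ in $C$, and identify it with its element when it is a singleton. For $x\in C$ and $r>0$, set
$$\Gamma^r(C,x):=\{v\in\B,\ x\in P_C(x+rv)\},\qquad \NN(C,x):=\bigcup_{r>0}\Gamma^r(C,x).$$
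The contingent cone $\TT(C,x)$ consists of the limits of $(c_n-x)/s_n$ with $c_n\in C$ and $s_n\to0^+$. The set $C$ is \emph{ball-compact} if it meets every closed ball in a compact set. Solutions of (\ref{P}) and (\ref{M}) are required to be absolutely continuous and differentiable almost everywhere.

\begin{df}[\cite{BV}]\label{df:prox}
The set $C$ is $(r,f)$-prox-regular if, for all $x\in C$ with $f(x)\ne0$ and all $s\in(0,r)$, the point $y=x+sf(x)/\|f(x)\|$ has a unique nearest point $z$ in $C$, and $(y-z)/\|y-z\|\in\Gamma^r(C,z)$ when $y\neq z$.
\end{df}

\mb If $\B$ is smooth and $x\neq0$, we denote by $J(x)$ the unique norm-one functional with $\langle J(x),x\rangle=\|x\|$, and we put $J(0)=0$. A uniformly smooth space is reflexive, $J$ is continuous on $\B\setminus\{0\}$, and there is a bounded nondecreasing function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{us}
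\|e+k\|\le1+\langle J(e),k\rangle+\|k\|\,\omega(\|k\|)\qquad(\|e\|=1,\ k\in\B).
\end{equation}
The \emph{Kadec--Klee property} means that $x_n\rightharpoonup x$ and $\|x_n\|\to\|x\|$ imply $x_n\to x$. We will use the following standard facts.

\begin{itemize}
\item[(F1)] Let $C$ be convex. A vector $v\ne0$ belongs to $\NN(C,x)$ if and only if some norm-one functional $\xi$ with $\xi(v)=\|v\|$ attains its maximum on $C$ at $x$. In that case $v\in\Gamma^r(C,x)$ for all $r$. If $C$ is given near $x$ by finitely many continuous convex constraints $G_i\le0$, all strict at some point, then the functionals which are maximal at $x$ are the sums $\sum\mu_i\eta_i$ with $\mu_i\ge0$, $\mu_iG_i(x)=0$ and $\eta_i\in\partial G_i(x)$.
\item[(F2)] If $G$ is convex and continuous, and if $u$ and $G\circ u$ are differentiable at an interior time $t$, then $(G\circ u)'(t)=\eta(\dot u(t))$ for every $\eta\in\partial G(u(t))$.
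\item[(F3)] If $C$ and $f(C)$, or all the sets $C(t)$, lie in a closed subspace $Z$, then the solutions in $Z$ and in $\B$ are the same.
\end{itemize}

\mb By the parallelogram law, a non-Hilbertian space contains a non-Euclidean plane. We also need the following result.

\begin{thm}[Kakutani \cite{Ka}]\label{Kak}
A real normed space of dimension $3$ in which every plane through $0$ is the range of a linear projection of norm one is Euclidean.
\end{thm}

\mb The letters $c$ and $K$ denote positive constants which may change from line to line.

\section{About the geometry of the space.}

\subsection{Smooth weak compactness}

Let $E$ be separable, reflexive and uniformly smooth. For $p\in(1,\infty)$, let $J_p$ be the derivative of $\frac1p\|\cdot\|^p$ and put
$$Q_z(y):=\langle J_p(z+y)-J_p(y),y\rangle .$$
According to \cite[Definition 5.15]{BV}, $E$ is \emph{$I$-smoothly weakly compact} for $p$ if every bounded sequence of $L^\infty(I,E)$ has a subsequence $(y_n)$ converging weakly-$*$ to some $y$ with
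$$\int_IQ_{z(t)}(y_n(t))\phi(t)\,dt\longrightarrow\int_IQ_{z(t)}(y(t))\phi(t)\,dt$$
for all $z\in L^\infty(I,E)$ and $\phi\in L^1(I,\R)$.

\begin{prop}\label{prop:iswc}
If $E\ne\{0\}$ is $I$-smoothly weakly compact for $p$, then $p=2$ and $E$ is a Hilbert space.
\end{prop}

\dem Fix $y',y'',z\in E$. Divide $I$ into $2n$ equal intervals, and let $y_n$ be alternately equal to $y'$ and $y''$ on them. This sequence converges weakly-$*$ to $(y'+y'')/2$. With $\phi=1$ we obtain $Q_z(\frac{y'+y''}2)=\frac12(Q_z(y')+Q_z(y''))$. Since $Q_z$ is continuous and $Q_z(0)=0$, it is linear. Hence for $s>0$,
$$\frac d{ds}\big(\|z+sy\|^p-\|sy\|^p\big)=\frac ps\,Q_z(sy)=p\,Q_z(y).$$
Thus $\|z+y\|^p-\|y\|^p-\|z\|^p=pQ_z(y)$ is odd in $y$, which means
$$\|z+y\|^p+\|z-y\|^p=2\|z\|^p+2\|y\|^p.$$
The choice $y=z\neq0$ gives $p=2$, and we are left with the parallelogram law. \findem

\begin{rem}
In particular, the assertion of \cite[Proposition 5.20]{BV} about $\ell^p(\mathbb Z)$ does not hold for $p>2$. The obstruction is oscillation in time, which no compactness in the space variable can prevent.
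\end{rem}

\subsection{Products of projections}

Let $X$ be a strictly convex space of finite dimension. For $\xi\in X^*\setminus\{0\}$, let $w_\xi$ be the unique vector with $\xi(w_\xi)=1$ and $\|w_\xi\|=1/\|\xi\|$. It depends continuously on $\xi$. The metric projection onto $\ker\xi$ is the linear map
$$\Pi_\xi x=x-\xi(x)w_\xi ,\qquad \|\Pi_\xi\|\le2 .$$

\begin{lem}\label{lem:grow}
Let $X$ be strictly convex, non-Euclidean and of dimension $3$. Then some product $A=\Pi_{\eta_1}\cdots\Pi_{\eta_m}$ has a real eigenvalue $\Lambda\ge8$.
\end{lem}

\dem Let $\mathcal S$ be the set of all finite products of the maps $\Pi_\xi$, including the identity. Suppose that $\mathcal S$ is bounded. Then $|x|:=\sup_{S\in\mathcal S}\|Sx\|$ is a norm for which every $\Pi_\xi$ has norm one. By Theorem \ref{Kak}, $|\cdot|$ is Euclidean. Each $\Pi_\xi$ is then an orthogonal projection, so $w_\xi\perp\ker\xi$. If $\|x\|=1$ and $\xi$ is any norm-one functional with $\xi(x)=1$, then $x=w_\xi$ and $\ker\xi=x^\perp$. Therefore $\|\cdot\|$ is differentiable away from $0$ with a radial gradient, and is a multiple of $|\cdot|$. This is excluded. So $\mathcal S$ is unbounded, and some unit vector $b$ has an unbounded orbit.

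Let $x,y$ be unit vectors with $\|x-y\|\le1/2$, and let $x'$ be the nearest point to $x$ in $\R y$. Then $\|x'\|\ge1/2$. If $x'\neq x$, the Hahn--Banach theorem gives a norm-one $\xi$ with $\xi(y)=0$ and $\xi(x)=\|x-x'\|$, and then $x'=\Pi_\xi x$. Now there is an integer $k$ such that any unit vector is joined to $b$ by a chain of $k$ unit vectors with steps at most $1/2$. Consequently, for each $x$ there is $S'\in\mathcal S$ with $S'x\in\R b$ and $\|S'x\|\ge2^{-k}\|x\|$. Apply this to $x=Sb$ with $\|Sb\|\ge 2^{k+2}$, and take $A=(S'S)^2$. \findem

\section{Existence of sweeping process for a constant set $C$.}

This section contains the proof of Theorem \ref{A}. The key point is that the discrete reaction is asymptotically no larger than the smallest admissible one.

\begin{lem}\label{lem:usc}
Under the assumptions of Theorem \ref{A}, let $x_n\to x$ in $C$ and $h_n\to0^+$. Put $z_n=P_C(x_n+h_nf(x_n))$ and $w_n=f(x_n)-(z_n-x_n)/h_n$. Then
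$$\limsup_{n\to\infty}\|w_n\|\le\|f(x)-v\|\qquad\text{for all }v\in\TT(C,x).$$
\end{lem}

\dem We may assume $w_n\ne0$. Since $x_n\in C$, we have $\|w_n\|\le\|f(x_n)\|$ and $\|z_n-x_n\|\le2h_n\|f(x_n)\|$. Let $\xi_n=J(w_n)$. Directional prox-regularity gives $\big\|z_n+r\frac{w_n}{\|w_n\|}-y\big\|\ge r$ for all $y\in C$. With (\ref{us}), this yields
\begin{equation}\label{hypo}
\langle\xi_n,y-z_n\rangle\le\|y-z_n\|\,\omega(\|y-z_n\|/r).
\end{equation}
Taking $y=x_n$, we get
$$\|w_n\|=\langle\xi_n,f(x_n)\rangle+\frac{\langle\xi_n,x_n-z_n\rangle}{h_n}\le\langle\xi_n,f(x)\rangle+o(1).$$
Now fix $y\in C$ and $s>0$, and split $f(x)$ into $f(x)-\frac{y-x}s$ and $\frac{y-x}s$. As $z_n\to x$, (\ref{hypo}) gives
$$\limsup_{n\to\infty}\|w_n\|\le\Big\|f(x)-\frac{y-x}s\Big\|+\frac{\|y-x\|}s\,\omega\Big(\frac{2\|y-x\|}r\Big).$$
It remains to let $s\to0$ and $(y-x)/s\to v$. \findem

\noindent{\bf Proof of Theorem \ref{A}: }

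\mb{\bf First step: } The discretized solutions.\\
Let $\|f(x)\|\le L(1+\|x\|)$ and $M=L(1+\|u_0\|)e^{2LT}$. For $h=T/n$ with $hM<r$, define $x^0=u_0$ and $x^{i+1}=P_C(x^i+hf(x^i))$. We have $\|x^{i+1}-x^i\|\le2h\|f(x^i)\|$. By induction, $1+\|x^i\|\le(1+2hL)^i(1+\|u_0\|)$ and $\|f(x^i)\|\le M$ for $i\le n$, so every projection is well defined.

Let $u_n$ be the piecewise affine map with $u_n(ih)=x^i$. On $[ih,(i+1)h)$, set $\underline u_n=x^i$, $\overline u_n=x^{i+1}$ and $w_n=f(\underline u_n)-\dot u_n$. Then $\|w_n\|\le M$ and, where $w_n\neq0$,
\begin{equation}\label{disc}
\Big\|\overline u_n(t)+r\frac{w_n(t)}{\|w_n(t)\|}-y\Big\|\ge r\qquad\text{for all }y\in C.
\end{equation}

\mb{\bf Second step: } The limit function.\\
The maps $u_n$ are $2M$-Lipschitz and stay within $2Mh$ of a fixed compact subset of $C$. By the Arzel\`a--Ascoli theorem, along a subsequence $u_n$, $\underline u_n$ and $\overline u_n$ converge uniformly to a Lipschitz map $u:I\to C$. It is differentiable almost everywhere since $\B$ is reflexive. Put $w=f(u)-\dot u$. Then
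\begin{equation}\label{weak}
\int_I\langle\zeta,w_n-w\rangle\,dt\to0\qquad\text{for all }\zeta\in L^1(I,\B^*).
\end{equation}
Indeed this is clear for step functions, and these are dense.

\mb{\bf Third step: } Strong convergence of the velocities.\\
For almost every $t$ we have $\dot u(t)\in\TT(C,u(t))$. So Lemma \ref{lem:usc} gives
\begin{equation}\label{lsup}
\limsup_{n\to\infty}\|w_n(t)\|\le\|w(t)\|.
\end{equation}
Let $\zeta=J(w)$, which is bounded and strongly measurable, and let $\phi_n=\|w\|-\langle\zeta,w_n\rangle$. By (\ref{weak}), $\int_I\phi_n\to0$. By (\ref{lsup}) and dominated convergence, the negative part of $\phi_n$ tends to $0$ in $L^1$. Hence $\phi_n\to0$ in $L^1$, and almost everywhere along a further subsequence.

Fix a time $t$ at which $\phi_n(t)\to0$ and (\ref{lsup}) holds. Then $\|w_n(t)\|\to\|w(t)\|$. Every weak cluster point $w'$ of $(w_n(t))$ satisfies $\|w'\|\le\|w(t)\|=\langle\zeta(t),w'\rangle$, so $w'=w(t)$ by strict convexity. Thus $w_n(t)\rightharpoonup w(t)$, and the Kadec--Klee property gives $w_n(t)\to w(t)$.

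\mb{\bf Fourth step: } The differential inclusion.\\
At such a time, either $w(t)=0$, or we can pass to the limit in (\ref{disc}) and obtain $w(t)/\|w(t)\|\in\Gamma^r(C,u(t))$. In both cases $w(t)\in\NN(C,u(t))$. \findem

\begin{rem}
Since $\|w_n(t)\|\to\|w(t)\|$, Lemma \ref{lem:usc} also shows that $\dot u(t)$ is a nearest point to $f(u(t))$ in $\TT(C,u(t))$ for almost every $t$. The use of strict convexity to upgrade weak convergence is classical, see \cite{Vi}.
\end{rem}

\section{Uniqueness requires a Hilbertian structure.}

\noindent{\bf Proof of Theorem \ref{U}: } In a Hilbert space, uniqueness follows from the monotonicity of $\NN(C,\cdot)$ and Gronwall's lemma. Suppose that $\B$ is not a Hilbert space, and fix a non-Euclidean subspace $Z$ of dimension $4$. We will build two solutions which start from $0$ and differ on some interval $[0,T]$. The value of $T$ is irrelevant, since multiplying $f$ by a positive constant rescales time.

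If $Z$ is not strictly convex, choose $a$ and $e\ne0$ with $\|a+\lambda e\|=1$ for $|\lambda|\le1$. A norm-one functional $\xi$ with $\xi(a)=1$ vanishes at $e$. By (F1), for $C=[-e,e]$ and $f\equiv a$, all the maps $t\mapsto\lambda te$ with $|\lambda|\le1$ are solutions on $[0,1]$. From now on $Z$ is strictly convex.

\mb{\bf First step: } Choice of the normals.\\
The dual $Z^*$ has a non-Euclidean subspace of dimension $3$, which is the annihilator of a vector $a\neq0$. So $X=Z/\R a$ is non-Euclidean. It is strictly convex because its dual is smooth. If $\xi(a)=0$, the projection $\Pi_\xi$ of $Z$ fixes $a$ and induces the projection $\Pi_\xi$ of $X$. By Lemma \ref{lem:grow}, there are $\eta_1,\dots,\eta_m\in Z^*$ vanishing at $a$ such that $A=\Pi_{\eta_1}\cdots\Pi_{\eta_m}$ has an eigenvalue $\Lambda\ge8$ on $Z$. Moreover $Aa=a$.

Choose $b\in Z$ outside all the kernels $\ker\eta_i$, and rescale the $\eta_i$ so that $\eta_i(b)=-2$; this does not change $A$. Choose $\tau\in Z^*$ with $\tau(a)=1$ and $\tau(b)=0$. Extend $(\eta_j)$ to an $m$-periodic sequence and set
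$$t_j=2^{-j/m},\qquad \xi_j=\eta_j+2t_j\tau,\qquad w_j=w_{\xi_j},\qquad \gamma(t)=ta+\tfrac12t^2b .$$
The sequences $(\xi_j)$ and $(w_j)$ are bounded, and
\begin{equation}\label{par}
\xi_j(\gamma(t))=t_j^2-(t-t_j)^2 .
\end{equation}

\mb{\bf Second step: } An orbit which grows out of $0$.\\
We claim that there are nonzero vectors $\delta_j$, defined for large $j$, such that
\begin{equation}\label{orb}
\delta_{j-1}=\Pi_{\xi_j}\delta_j,\qquad \|\delta_j\|=o(t_j^2),\qquad d(\delta,\R a)\ge c\|\delta\|\ \text{ for }\delta\in[\delta_j,\delta_{j-1}].
\end{equation}
Take $\lambda\in(4,8)$ which is not the modulus of an eigenvalue of $A$. There are an invariant splitting $Z=E^+\oplus E^-$ and a norm $|\cdot|$ such that $A$ expands $E^+$ by a factor larger than $\lambda$ and has norm smaller than $\lambda$ on $E^-$. We have $E^+\ne\{0\}$ and $a\in E^-$. Let $\mathcal K=\{x,\ |x^-|\le|x^+|\}$. The maps $A_n=\Pi_{\xi_{nm+1}}\cdots\Pi_{\xi_{nm+m}}$ converge to $A$. So for $n\ge n_0$ and $x\in\mathcal K$,
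$$|(A_nx)^+|\ge\lambda|x^+|\ge|(A_nx)^-| .$$
Start from a nonzero vector of $\mathcal K$ at a level $n_1$, apply $A_{n_1-1},\dots,A_{n_0}$, and normalize the last vector. Letting $n_1\to\infty$, a diagonal extraction gives nonzero vectors $\delta_{nm}\in\mathcal K$ with $\delta_{nm}=A_n\delta_{(n+1)m}$ and $\|\delta_{nm}\|\le K\lambda^{-n}$. Defining the intermediate vectors by the first relation of (\ref{orb}), we get the first two properties.

Let $\delta\in[\delta_j,\delta_{j-1}]$ with $nm<j\le(n+1)m$, and let $S=\Pi_{\xi_{nm+1}}\cdots\Pi_{\xi_j}$. Then $S\delta=\delta_{nm}$ and $\|\delta\|\le2^m\|\delta_{(n+1)m}\|\le K\|\delta_{nm}\|$. Moreover $\|S\|\le2^m$ and $\|Sa-a\|\to0$ as $n\to\infty$. Since the closed cone $\mathcal K$ meets $\R a$ only at $0$,
$$c\|\delta\|\le d(\delta_{nm},\R a)\le2^md(\delta,\R a)+o(1)\|\delta\|.$$
This proves the third property for large $j$.

\mb{\bf Third step: } The two curves and the set $C$.\\
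Let $\alpha_j=\xi_j(\delta_j)$, so that $\delta_{j-1}=\delta_j-\alpha_jw_j$. Let $\alpha^1_j$ and $\alpha_j^2$ be the positive and negative parts of $\alpha_j$. Fix a large $j_0$ and put $T=t_{j_0}$. For $i=1,2$ and $t\in[0,T]$, define
$$\theta^i_j(t)=\big(\alpha_j^i-(t_j-t)_+^2\big)_+,\qquad y^i(t)=-\sum_{j\ge j_0}\theta_j^i(t)w_j,\qquad u^i=\gamma+y^i .$$
Recall that $\alpha_j=o(t_j^2)$. So the function $\theta^i_j$ increases from $0$ to $\alpha_j^i$ inside $[t_j',t_j]$, where $t_j'=(t_j+t_{j+1})/2$, and is constant on each side of this interval. Given $\epsilon>0$, we can also take $j_0$ so large that on $[0,T]$
\begin{equation}\label{small}
\|y^i(t)\|\le\epsilon t^2,\qquad \|\dot u^i(t)-a\|\le\epsilon .
\end{equation}
By telescoping, $u^1-u^2$ moves along the segment from $\delta_j$ to $\delta_{j-1}$ during $[t_{j+1},t_j]$. In particular $u^1(0)=u^2(0)=0$, while $u^1(t)\neq u^2(t)$ for $t>0$.

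Since $\xi_j(\delta_{j-1})=0$, the number $\beta_j=\xi_j(u^i(t_j))$ does not depend on $i$. We claim that both curves lie in the half-space $\{\xi_j\le\beta_j\}$ for every $j\ge j_0$. By (\ref{par}), this amounts to
\begin{equation}\label{supp}
\xi_j\big(y^i(t)-y^i(t_j)\big)\le(t-t_j)^2 .
\end{equation}
On $[t_{j+1},t_j]$ the left side equals $\min(\alpha_j^i,(t-t_j)^2)$. So (\ref{supp}) holds there, with equality when $\dot\theta^i_j>0$. On $[t_j,t'_{j-1}]$ the left side vanishes. For all other $t$ we have $|t-t_j|\ge c\max(t,t_j)$, and (\ref{supp}) follows from (\ref{small}) if $\epsilon$ is small.

Let $C$ be the convex hull of the two curves, which is compact. When $\dot\theta_j^i(t)>0$, the functional $\xi_j$ is maximal on $C$ at $u^i(t)$. By (F1), for almost every $t\in[t_{j+1},t_j]$,
\begin{equation}\label{incl}
a+tb-\dot u^i(t)=\dot\theta^i_j(t)\,w_j\in\NN(C,u^i(t)).
\end{equation}

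\mb{\bf Fourth step: } The field $f$.\\
Let $\delta=u^i(t')-u^{k}(t')$ with $i,k\in\{1,2\}$. The last property in (\ref{orb}) implies $\|sa+\delta\|\ge c|s|$ for all real $s$, with $c$ independent of $j_0$. Together with (\ref{small}), this gives
$$\|u^i(t)-u^k(t')\|\ge(c-\epsilon)|t-t'| .$$
For $\epsilon<c$, the function $\vartheta(u^i(t)):=t$ is thus well defined and Lipschitz on the union of the two curves. Extend it to a bounded Lipschitz function $\vartheta:\B\to\R$ and set $f=a+\vartheta\, b$. By (\ref{incl}), both $u^1$ and $u^2$ solve (\ref{P}). \findem

\section{Sweeping process without ball-compactness.}

Let $X$ be a smooth, strictly convex, non-Euclidean space of dimension $3$. Let $p\in(1,\infty)$ and $q=p/(p-1)$. We work in the spaces
$$Y=\ell^p(X),\qquad \B=\R\oplus_p\R\oplus_pY,$$
which are uniformly convex and uniformly smooth. Points of $\B$ are written $(h,s,y)$. Throughout this section $f\equiv(1,1,0)$ and $u_0=0$.

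\subsection{A convex set which performs prescribed projections}

In the next lemma, time runs in the direction of decreasing $j$.

\begin{lem}\label{lem:real}
Let $\varrho\in(0,1)$ and $s_j=\varrho^j$. There is $c_0>0$ with the following property. Let $D_j\subset Y$ be nonempty closed convex sets with $d(0,D_j)\le c_0s_j$, and let $0<r_j\le c_0s_j^q$. Then there is a bounded closed convex set $C\ni0$ such that, for every solution $(h,s,y)$ of (\ref{P}), there are times $\tau_j\downarrow0$ for which, when $j$ is large, $y(\tau_{j-1})$ lies on the segment from $y(\tau_j)$ to $P_{D_j}(y(\tau_j))$ and
$$\min\big(r_j,\,d(y(\tau_j),D_j)\big)\le\|y(\tau_{j-1})-y(\tau_j)\|\le16r_j .$$
\end{lem}

\dem {\bf First step: } The set $C$.\\
Let $\beta=(1-\varrho)/10$. The intervals $W_j=\{s,\ |s-s_j|\le2\beta s_j\}$ are disjoint. Put $\kappa_j=(r_j/(\beta s_j))^{p-1}$. Then $\kappa_j\le\kappa s_j$, where $\kappa=(c_0/\beta)^{p-1}$ is small with $c_0$. Define
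$$\Phi_j(s,y)=s^2-(s-s_j)^2+\beta^2s_j^2+\kappa_jd(y,D_j),\qquad \Phi=\max\Big(s_+^2,\ \sup_j\Phi_j\Big),$$
and let $C$ be the intersection of $\{h+\Phi(s,y)\le0\}$ with the closed unit ball.

The function $\Phi$ is convex, Lipschitz on bounded sets and nondecreasing in $s$. For small $c_0$ we have $\Phi_j\le s_j(2|s|+\|y\|)-s_j^2/2$, hence $0\le\Phi\le K(s^2+\|y\|^2)$. So the subgradients of $\Phi$ at $(s,y)$ tend to $0$ as $(s,y)\to0$.

Let $s>0$ and $\|y\|<2s$. If $s\notin W_j$, then $(s-s_j)^2-\beta^2s_j^2\ge c(s+s_j)^2$ with $c$ depending only on $\varrho$, whereas $\kappa_jd(y,D_j)\le\kappa(s+s_j)^2$. So $\Phi_j\le s^2$ if $c_0$ is small. Therefore $\Phi(s,y)=s^2$ if $s$ lies in no $W_j$, and
\begin{equation}\label{win}
\Phi(s,y)=s^2+\big(\kappa_jd(y,D_j)+\beta^2s_j^2-(s-s_j)^2\big)_+\qquad\text{if }s\in W_j .
\end{equation}

\mb{\bf Second step: } The equations of motion.\\
Let $u=(h,s,y)$ be a solution. We shorten the time interval so that $u$ stays close to $0$. The function $G=h+\Phi(s,y)$ is absolutely continuous and nonpositive, and $G(0)=0$. By (F2), $\dot G\ge1$ at almost every time where $\dot u=f$. This applies wherever $G<0$, since $u$ is then interior to $C$. Hence $G\equiv0$, and $\dot u\ne f$ almost everywhere.

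By (F1), $J(f-\dot u)$ is a positive multiple of $(1,\sigma,\eta)$ for some $(\sigma,\eta)\in\partial\Phi(s,y)$, and $\sigma\ge0$. In the $p$-sum $\B$, this means
$$f-\dot u=\lambda\,\big(1,\ \sigma^{q-1},\ \|\eta\|^{q-1}e_\eta\big),$$
where $\lambda>0$ and $e_\eta$ is a unit vector with $\eta(e_\eta)=\|\eta\|$. From $\dot G=0$ and (F2) we get $\lambda=(1+\sigma)/(1+\sigma^q+\|\eta\|^q)$. As $\sigma$ and $\eta$ are small,
$$\tfrac12\le\lambda\le2,\qquad \tfrac12\le\dot s\le1,\qquad \dot y=-\lambda\|\eta\|^{q-1}e_\eta,\qquad\|\dot y\|\le\tfrac12 .$$
In particular $\|y\|\le s$, so the description of $\Phi$ in the first step applies.

\mb{\bf Third step: } Crossing $W_j$.\\
Let $\tau_j$ be the time at which $s$ enters $W_j$. Outside these intervals, $\eta=0$ and $y$ is at rest. When $s\in W_j$, (\ref{win}) gives $\eta=\theta\kappa_j\eta'$ with $\theta\in[0,1]$ and $\eta'\in\partial d(\cdot,D_j)(y)$. Moreover $\theta=1$ if $|s-s_j|<\beta s_j$.

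Put $\rho(t)=d(y(t),D_j)$. By (F2), $\dot\rho=-\|\eta'\|\,\|\dot y\|$ almost everywhere while $s\in W_j$. If $\rho>0$, then $\|\eta'\|=1$. If $\rho=0$, then $\dot\rho=0$, so $\eta'=0$ or $\dot y=0$, and in both cases $\dot y=0$. Thus $\dot\rho=-\|\dot y\|$ almost everywhere on $[\tau_j,\tau_{j-1}]$. With $z=P_{D_j}(y(\tau_{j-1}))$, it follows that
$$\rho(\tau_j)\le\|y(\tau_j)-z\|\le\|y(\tau_j)-y(\tau_{j-1})\|+\rho(\tau_{j-1})\le\rho(\tau_j).$$
All these are equalities. By strict convexity, $z=P_{D_j}(y(\tau_j))$ and $y(\tau_{j-1})\in[y(\tau_j),z]$.

Finally, $\kappa_j^{q-1}=r_j/(\beta s_j)$. The crossing of $W_j$ lasts at most $8\beta s_j$, and $\|\dot y\|\le2\kappa_j^{q-1}$ during this time. The condition $|s-s_j|<\beta s_j$ holds for a time at least $2\beta s_j$, during which $\|\dot y\|\ge\kappa_j^{q-1}/2$ as long as $\rho>0$. This gives the two estimates. \findem

\subsection{A problem with no solution}

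\begin{prop}\label{prop:none}
There is a bounded closed convex set $C\subset\B$ containing $0$ such that (\ref{P}) has no solution on any interval $[0,T]$.
\end{prop}

\dem By Lemma \ref{lem:grow}, take $A=\Pi_{\eta_1}\cdots\Pi_{\eta_m}$ and a unit vector $b\in X$ with $Ab=\Lambda b$ and $\Lambda\ge8$. Write $y=(y_k)_{k\ge1}$ for the elements of $Y$. Let $b^{(n)}\in Y$ have $n$-th coordinate $b$ and all other coordinates zero. Put $R_n=2^{-n}R$ and $\epsilon_n=4^{-n}R$, with $R>0$ small.

For $n\geq1$, the indices $j$ with $n(m+2)<j\le(n+1)(m+2)$ form the $n$-th \emph{cycle}. In chronological order, its $m+2$ sets $D_j$ are:
\begin{itemize}
\item the ball $\{\|y\|\le R_n\}$, with $r_j=16(m+1)2^{m+1}R_n$;
\item the affine subspace $\{y_n=\epsilon_nb\}$, with $r_j=2^{m+1}R_n$;
\item for $i=m,\dots,1$, the subspace $\{\eta_i(y_k)=0\text{ for all }k\ge n\}$, with $r_j=2^{m+1}R_n$.
\end{itemize}
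The projection onto the ball is radial. The other projections act coordinate by coordinate. With $\varrho^{q(m+2)}=1/2$ and $R$ small, Lemma \ref{lem:real} applies and provides $C$. Suppose that a solution exists. For $n\ge n_0$, let $z^n$ be the value of $y$ just after the first move of cycle $n$.

\mb{\bf First step: } Every projection is completed.\\
The last $m+1$ moves of cycle $n+1$ have total length at most $16(m+1)2^{m+1}R_{n+1}$. The first move of cycle $n$ either ends in the ball or reduces the norm by more than this amount. So $\|z^n\|\le\max(R_n,\|z^{n+1}\|)$. Since $z^k\to0$ as $k\to\infty$, we get $\|z^n\|\le R_n$, and the projection onto the ball is completed. In the rest of the cycle, the distance to the current set $D_j$ is at most $2^{m}R_n$, because $\epsilon_n\le R_n$ and $\|\Pi_{\eta_i}\|\le2$. Hence those projections are completed too.

\mb{\bf Second step: } A recursion.\\
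Before the second move of cycle $k$, no move increases $\|y_k\|$. As $y(0)=0$, the coordinate $y_k$ vanishes until then. It is then set to $\epsilon_kb$. From that moment on, it is only subjected to $A$ and to radial contractions, so it is a multiple of $b$ at the end of each cycle. Therefore $z^n$ is supported in $\{k>n\}$, and
\begin{equation}\label{rec}
z^{n-1}\text{ is the radial projection of }\Lambda\big(z^n+\epsilon_nb^{(n)}\big)\text{ onto }\{\|y\|\le R_{n-1}\}.
\end{equation}
In particular $\|z^{n-1}\|\ge\min\big(R_{n-1},\Lambda\max(\|z^n\|,\epsilon_n)\big)$. Since $\Lambda R_n\ge R_{n-1}$, an induction gives $\|z^n\|\ge\min(R_n,\Lambda^{k-n}\epsilon_k)$ for all $k>n$. Letting $k\to\infty$, we obtain $\|z^n\|=R_n$.

\mb{\bf Third step: } The contradiction.\\
Fix $k>n_0$, and consider the proportion of $\|z^n\|^p$ carried by the coordinates of index larger than $k$. It equals $1$ for $n=k$. By (\ref{rec}), passing from $n\le k$ to $n-1$ divides it by $1+(\epsilon_n/R_n)^p=1+2^{-np}$. So for $z^{n_0}$ this proportion is at least $\prod_{n\ge1}(1+2^{-np})^{-1}>0$, for every $k$. This is impossible for a nonzero element of $\ell^p(X)$. \findem

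\noindent{\bf Proof of Theorem \ref{K}: } For $p\ne2$, take for $X$ the space $\R^3$ with its $\ell^p$ norm. The space $\B$ of this section is then isometric to $\ell^p$, and we conclude by Proposition \ref{prop:none} and (F3). \findem

\begin{rem}
Taking $p=2$ and $X$ almost Euclidean, we see that existence also fails for some uniformly convex and uniformly smooth norms on $\ell^2$ which are arbitrarily close to the usual one.
\end{rem}

\section{The case of a moving set $C$.}\label{sec:mov}

\noindent{\bf Proof of Theorem \ref{V}: } In a Hilbert space, existence is Moreau's theorem \cite{Mo}. Otherwise, by (F3), we may work in a smooth, strictly convex, non-Euclidean space $X$ of dimension $3$. We build $C(\cdot)$ on $[0,1]$ such that (\ref{M}) with $u_0=0$ has no solution on any $[0,T]$. The idea is that being pushed by the edge of a wedge produces a drift along this edge, which is absent when the two faces push in turn.

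\mb{\bf First step: } Three normals.\\
There is a plane $V\subset X^*$ such that the vectors $w_\xi$, $\xi\in V\setminus\{0\}$, span $X$. Otherwise, for each $V$ some functional $\ell\ne0$ would vanish on all these vectors. Evaluating at $w_\xi$ would give $\|\xi+s\ell\|\ge\|\xi\|$ for all $\xi\in V$ and $s\in\R$. So the projection onto $V$ along $\ell$ would have norm one, and $X^*$ would be Euclidean by Theorem \ref{Kak}.

Cover the unit circle of $V$ by open arcs of diameter less than $1/2$. By smoothness, independent functionals $\xi$ give independent vectors $w_\xi$. If the image of each arc lay in a plane, overlapping arcs would give the same plane, which is impossible. Hence one arc contains unit functionals $\xi_1,\xi_0,\xi_2$, in this order, such that the unit vectors $w_i=w_{\xi_i}$ are independent. Note that $\xi_0$ is a positive combination of $\xi_1$ and $\xi_2$, and that $1/2\le\xi_i(w_0)\le1$. Define $\ell\in X^*$ by $\ell(w_1)=\ell(w_2)=0$ and $\ell(w_0)=-2$.

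\mb{\bf Second step: } The moving set.\\
For $k\ge4$, let $\zeta_k=2^{-k}$. Let $\psi_k$ be a periodic piecewise affine function with slopes $\pm2$ and $|\psi_k|\le\zeta_k^2/100$. For $i=1,2$, put
$$g_i(t,\zeta)=\max\Big(0,\ \sup_{k\ge4}\big[\zeta^2-(\zeta-\zeta_k)^2+(-1)^i\psi_k(t)\big]\Big),$$
$$G_i(t,x)=\xi_i(x+tw_0)+g_i\big(t,\ell(x)-t\big).$$
Each bracket is affine in $\zeta$, and $0\le g_i\le\min(2\zeta_+^2,\zeta_+/8)$. If $\zeta$ belongs to $L_k:=(0.9\,\zeta_k,1.1\,\zeta_k)$, then $g_i$ equals the $k$-th bracket. Indeed this bracket is at least $\zeta^2-\zeta_k^2/50>0$, while the other ones are at most $\zeta^2-\zeta_k^2/10$.

The functions $G_i$ are convex in $x$ and $4$-Lipschitz in $t$. The point $x^*=-6w_0$ satisfies $G_i(t,x^*)\le-1$ for $t\in[0,1]$. Set
$$C(t)=\{x\in X,\ \|x\|\le7,\ G_1(t,x)\le0,\ G_2(t,x)\le0\}.$$
This set is compact and convex, and $0\in C(0)$. If $x\in C(t)$ and $\theta=\min(1,4|t-t'|)$, then $(1-\theta)x+\theta x^*\in C(t')$. So $C(\cdot)$ is Lipschitz.

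Suppose that $u$ solves (\ref{M}) on $[0,T]$, with $T$ so small that $\|u\|<7$. Put $\zeta(t)=\ell(u(t))-t$. At almost every time where $\dot u\neq0$, (F1) gives
$$\xi:=J(-\dot u)=\mu_1\eta_1+\mu_2\eta_2,\qquad \mu_i\ge0,\quad\eta_i\in\partial_xG_i(t,u(t)),$$
and $-\dot u=\|\dot u\|w_\xi$. If $\mu_i>0$, the function $G_i(\cdot,u(\cdot))$ attains its maximum $0$ at $t$, so its derivative vanishes there.

\mb{\bf Third step: } The function $\zeta$ cannot become positive.\\
Let $k$ be large and consider almost every time such that $\zeta(t)\in L_k$ and $\dot u(t)\ne0$. Then $\eta_i=\xi_i+2\zeta_k\ell$. So $\|\eta_i-\xi\|\le3/4$, and $\eta_i(w_\xi)\ge1/4$. If $\mu_i>0$, differentiating $G_i$ gives
$$\|\dot u\|\,\eta_i(w_\xi)=\xi_i(w_0)-2\zeta_k+(-1)^i\dot\psi_k(t).$$
The right side is at most $3$, and it is negative for one of the two indices. Hence exactly one $\mu_i$ is positive, $\xi=\eta_i/\|\eta_i\|$ and $\|\dot u\|\le12$. For large $k$, the vector $w_\xi$ is close to $w_i\in\ker\ell$, so $\ell(\dot u)\le1/2$.

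This last bound is also true when $\dot u=0$. Thus $\dot\zeta\le-1/2$ at almost every time where $\zeta\in L_k$, and $\zeta$ cannot cross $L_k$ upwards. As $\zeta(0)=0$ and $k$ is arbitrarily large, $\zeta\le0$ on $[0,T]$.

\mb{\bf Fourth step: } The contradiction.\\
Since $\zeta\le0$ and $0\le g_i\le2\zeta_+^2$, we have $\eta_i=\xi_i$ and $G_i(t,u(t))=\xi_i(u(t)+tw_0)$. If $\mu_i>0$, then $\xi_i(\dot u+w_0)=0$. Consequently $\|\dot u\|=\xi(-\dot u)=\xi(w_0)\le1$, and $\|u(t)\|\le t$. On the other hand, the two constraints imply $\xi_0(-u(t))\ge t$. By strict convexity $u(t)=-tw_0$. But then $\zeta(t)=t>0$, which contradicts the third step. \findem

\section{Two examples for a lack of smoothness or of convexity.}

We now prove Theorem \ref{S}.

\subsection{Lack of smoothness}

Let $X$ and $C(\cdot)$ be as in Section \ref{sec:mov}. Extend $C(\cdot)$ to $\R$ by making it constant on each side of $[0,1]$, and let $L$ be its Lipschitz constant. On $\B=\R\times X$, consider the norm
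$$\|(t,x)\|=L|t|+\sqrt{t^2+\|x\|^2}.$$
It is strictly convex, hence uniformly convex since the dimension is $4$. Let $\widetilde C$ be the graph of $C(\cdot)$, which is closed. For $(t',x')\in\widetilde C$ with $t'\ne t$ and $y\in X$,
$$\|(t-t',y-x')\|>L|t-t'|+d(y,C(t'))\ge d(y,C(t)).$$
So $P_{\widetilde C}(t,y)=(t,P_{C(t)}(y))$. It follows that $\NN(\widetilde C,(t,x))=\{0\}\times\NN(C(t),x)$, and that $\widetilde C$ is $(r,f)$-prox-regular for all $r$ and $f$. For $f\equiv(1,0)$, a solution of (\ref{P}) starting from $0$ would be of the form $(t,u(t))$ with $u$ solving (\ref{M}). There is none, and part a) is proved. \findem

\subsection{Lack of convexity}

Let $H=L^2(1,\infty)$, with norm $|\cdot|$. We equip $\B=H\times\R$ with the norm whose unit ball is
$$\{(x,\theta),\ (|x|-1)_+^2+\theta^2\le1\}.$$
This is the sum of the unit ball of $H\times\{0\}$ and of the Hilbertian unit ball. The dual norm $|x|+\sqrt{|x|^2+\theta^2}$ is uniformly convex, so $\B$ is uniformly smooth.

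Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\sigma\in[1,\infty)$, let $\gamma(\sigma)\in H$ be the function $x\mapsto\Theta(x-\sigma)/x$, and put $\gamma(\infty)=0$. The curve $\gamma$ is continuous and injective on $[1,\infty]$, and $\gamma'$, $\gamma''$ are bounded. Moreover $\langle\gamma'(\sigma),\gamma'(\sigma')\rangle$ is always nonnegative, and is at least $c\sigma^{-2}$ when $0\le\sigma'-\sigma\le c$. Hence for $1\le\sigma<\sigma'\le\infty$ and $l=\min(1,\sigma'-\sigma)$,
\begin{equation}\label{chord}
\langle\gamma(\sigma)-\gamma(\sigma'),-\gamma'(\sigma)\rangle\ge c\,l\sigma^{-2},\qquad c\,l\sigma^{-2}\le|\gamma(\sigma)-\gamma(\sigma')|\le Kl .
\end{equation}
For a small $\epsilon>0$, put $g(\sigma)=\epsilon e^{-\sigma}$ and $x_\sigma=(\gamma(\sigma),g(\sigma))$. We take the compact arc $C=\{x_\sigma,\ 1\le\sigma\le\infty\}$, the field $f\equiv(0,1)$ and $u_0=x_\infty=0$.

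\mb{\bf First step: } There is no solution.\\
Since $|\gamma'(\sigma)|\ge c/\sigma$, every nontrivial subarc of $C$ ending at $0$ has infinite length. So a solution would be constant, and we would have $f\in\NN(C,0)$. This is false: for each $s>0$, $\|sf-x_\sigma\|<s$ when $\sigma$ is large and finite.

\mb{\bf Second step: } Position of a nearest point.\\
Fix $\sigma_0\in[1,\infty]$ and $s\in(0,1)$. Let $z=x_{\sigma_1}$ be a nearest point in $C$ to $y=x_{\sigma_0}+sf\notin C$, and let $e=(y-z)/\|y-z\|$. We will show that
\begin{equation}\label{goal}
\|z+e-x_\sigma\|>1\qquad\text{for all }\sigma\ne\sigma_1 .
\end{equation}
As $\|y-z\|<1$, this implies that $z$ is unique and that $e\in\Gamma^1(C,z)$. So $C$ will be $(1,f)$-prox-regular.

The points $x_\sigma$ with $\sigma>\sigma_0$ are at distance more than $s$ from $y$, so $\sigma_1\le\sigma_0$. By the first step, $\sigma_1<\infty$. Write $e=(-R_1\nu,\theta_1)$ with $R_1\ge0$ and $|\nu|=1$, and put $\alpha=\langle\nu,-\gamma'(\sigma_1)\rangle$. Differentiating $\|y-x_\sigma\|$ at $\sigma_1$, we get
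$$(R_1-1)_+\,\alpha\le\theta_1g(\sigma_1),\qquad\text{with equality if }\sigma_1>1 .$$
If $R_1\le1$, then $|\theta_1|=1$, and this forces $\theta_1=1$ and $\sigma_1=1$. In that case (\ref{goal}) follows by looking at the last coordinate.

Assume $R_1>1$. Then $\nu$ is the direction of $\gamma(\sigma_1)-\gamma(\sigma_0)$, and (\ref{chord}) gives $c\sigma_1^{-2}\le\alpha\le K$. So $\theta_1>0$, and $\mu:=(R_1-1)/\theta_1>0$ satisfies $\mu\alpha\le g(\sigma_1)$. It follows that
\begin{equation}\label{mu}
\mu\le K\epsilon\alpha^2,\qquad g(\sigma)-g(\sigma_1)\le\mu\alpha(e^\Delta-1),\quad\text{where }\Delta=\sigma_1-\sigma .
\end{equation}
Indeed the second relation is an equality if $\sigma_1>1$, and $\Delta\le0$ if $\sigma_1=1$.

\mb{\bf Third step: } Proof of (\ref{goal}).\\
Let $\varphi(R)=1-\sqrt{1-(R-1)_+^2}$ for $R\le2$, and $\varphi(R)=+\infty$ for $R>2$. This convex nondecreasing function describes the lower boundary of the unit ball. So it suffices to prove
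\begin{equation}\label{goal2}
g(\sigma)-g(\sigma_1)<\varphi(R)-\varphi(R_1),\qquad\text{where }R=|\gamma(\sigma)-\gamma(\sigma_1)+R_1\nu| .
\end{equation}
We have $\varphi'(R_1)=\mu$, $\varphi(R_1)\le\mu^2$ and $\varphi''\ge1$ on $(1,2)$. For small $\epsilon$ we also have $R_1-1\ge\mu/2$. Put $\pi=\langle\nu,\gamma(\sigma)-\gamma(\sigma_1)\rangle$. Since $R\ge R_1+\pi$,
\begin{equation}\label{hub}
\varphi(R)-\varphi(R_1)\ge\mu\pi+\tfrac14\min(\pi^2,\mu|\pi|).
\end{equation}
We first fix a small $\delta>0$, then take $\epsilon$ small, and distinguish three cases.
\begin{itemize}
\item If $0<|\Delta|\le\delta\alpha$, then $\pi=\alpha\Delta+O(\Delta^2)$ and $|\pi|\ge\alpha|\Delta|/2$. By (\ref{mu}), the left side of (\ref{goal2}) is at most $\mu\pi+K\mu\Delta^2$. Now $K\mu\Delta^2<\mu|\pi|/4$ because $\delta$ is small, and $K\mu\Delta^2<\pi^2/4$ because $\epsilon$ is small. We conclude by (\ref{hub}).
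\item If $\Delta<-\delta\alpha$, then by (\ref{mu}) the left side is at most $-c\delta\mu\alpha^2<-\mu^2$. The right side is at least $-\varphi(R_1)\ge-\mu^2$.
\item If $\Delta>\delta\alpha$, then $\min(1,\Delta)\ge c\delta\sigma^{-2}$, and (\ref{chord}) gives $|\gamma(\sigma)-\gamma(\sigma_1)|\ge c\delta\sigma^{-4}$. Since $\nu$ and $\gamma(\sigma)-\gamma(\sigma_1)$ are nonnegative functions, $R^2\ge R_1^2+c\delta^2\sigma^{-8}$. So the right side is at least $(R-R_1)^2/2\ge c\delta^4\sigma^{-16}>g(\sigma)$.
\end{itemize}
This proves (\ref{goal2}) and part b) of Theorem \ref{S}. \findem

\mb Three questions are not settled here. We do not know whether the Kadec--Klee property can be removed from Theorem \ref{A} when strict convexity is kept. Theorem \ref{U} says nothing about dimensions $2$ and $3$. Finally, Theorem \ref{K} shows that ball-compactness cannot be dropped in general, but we have no description of the spaces in which it can.

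\begin{thebibliography}{99}

\bibitem{AA} F. Aliouane and D. Azzam-Laouir, A second order differential inclusion with proximal normal cone in Banach spaces, \emph{Topol. Methods Nonlinear Anal.} 44 (2014), 143--160.

\bibitem{BEM} A. Bacho, E. Emmrich and A. Mielke, An existence result and evolutionary $\Gamma$-convergence for perturbed gradient systems, arXiv:1801.05364.

\bibitem{Be} H. Benabdellah, Differential inclusions on closed sets in Banach spaces with application to sweeping process, \emph{Topol. Methods Nonlinear Anal.} 23 (2004), 115--148.

\bibitem{BV} F. Bernicot and J. Venel, Existence of sweeping process in Banach spaces under directional prox-regularity, arXiv:0812.4673. Published as: Differential inclusions with proximal normal cones in Banach spaces, \emph{J. Convex Anal.} 17 (2010), 451--484. Statement numbers refer to the arXiv version.

\bibitem{BBB} D. Bounekhel, M. Bounkhel and M. Bachar, State dependent nonconvex sweeping processes in smooth Banach spaces, \emph{Port. Math.} 77 (2020), 197--218.

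\bibitem{BC} M. Bounkhel and C. Castaing, State dependent sweeping process in $p$-uniformly smooth and $q$-uniformly convex Banach spaces, \emph{Set-Valued Var. Anal.} 20 (2012), 187--201.

\bibitem{CV} P. Colli and A. Visintin, On a class of doubly nonlinear evolution equations, \emph{Comm. Partial Differential Equations} 15 (1990), 737--756.

\bibitem{ET} J.F. Edmond and L. Thibault, BV solutions of nonconvex sweeping process differential inclusion with perturbation, \emph{J. Differential Equations} 226 (2006), 135--179.

\bibitem{Go} A.N. Godunov, Peano's theorem in Banach spaces, \emph{Funct. Anal. Appl.} 9 (1975), 53--55.

\bibitem{Ka} S. Kakutani, Some characterizations of Euclidean space, \emph{Japan. J. Math.} 16 (1939), 93--97.

\bibitem{MRS} A. Mielke, R. Rossi and G. Savar\'e, Nonsmooth analysis of doubly nonlinear evolution equations, \emph{Calc. Var. Partial Differential Equations} 46 (2013), 253--310.

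\bibitem{Mo} J.J. Moreau, Evolution problem associated with a moving convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977), 347--374.

\bibitem{OS} S. Ohta and K.-T. Sturm, Non-contraction of heat flow on Minkowski spaces, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 917--944.

\bibitem{Ph} R.R. Phelps, Convex sets and nearest points, \emph{Proc. Amer. Math. Soc.} 8 (1957), 790--797.

\bibitem{PRS} A. Pinzi, F. Riva and G. Savar\'e, A direct method for doubly nonlinear equations via convexification in spaces of measures and duality, arXiv:2602.09808.

\bibitem{Vi} A. Visintin, Strong convergence results related to strict convexity, \emph{Comm. Partial Differential Equations} 9 (1984), 439--466.

\end{thebibliography}

\end{document}
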